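\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\ovl}{\overline}
\newcommand{\ks}{k^{\mathrm s}}
\newcommand{\Ks}{K^{\mathrm s}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\mathscr D}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fb}{\ovl{\mathbb F}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
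\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Levitation and maximal subgroups in pseudo-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a pseudo-reductive group over a field $k$, with maximal reductive
quotient $G'$. In the terminology of Bate, Martin, R\"ohrle and Sercombe, a
subgroup of $G'$ levitates if it is the image of a subgroup of $G$. With no
hypothesis on the root system, we determine when all tori of $G'$ levitate to
tori, when all subgroups levitate and, for $k$ separably closed, when all smooth
subgroups do. We then answer a question of the same authors: over every
imperfect field there is a standard absolutely pseudo-simple group with a
maximal smooth subgroup whose image in $G'$ is proper and not maximal. Finally,
for $G$ pseudo-simple and $k$ separably closed of characteristic at least $5$,
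we describe the maximal smooth subgroups of $G$ in terms of those of $G'$.
\end{abstract}

\maketitle

\section{Introduction}

Much is known about the subgroups of reductive groups, and one would like to
transfer this knowledge to the pseudo-reductive groups of \cite{CGP}. Bate,
Martin, R\"ohrle and Sercombe \cite{BMRS} set up a framework for doing so. Here
we settle what happens when the extra hypotheses in their theorems on almost
Levi subgroups, tori and maximal subgroups are dropped, and we answer two
questions raised in their paper.

Throughout, $k$ is an imperfect field of characteristic $p$; over a perfect
field all pseudo-reductive groups are reductive. Let $G$ be a pseudo-reductive
$k$-group, let $K/k$ be the minimal field of definition of its geometric
unipotent radical, and let $\pi'\colon G_K\to G'$ be the maximal reductive
quotient. The extension $K/k$ is finite and purely inseparable. We abbreviate
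the Weil restriction $R_{K/k}$ to $R$, and write $i_G\colon G\to R(G')$ for the
map adjoint to $\pi'$. Subgroups are closed subgroup schemes. For a subgroup $H$
of $G$ put $\cS(H):=\pi'(H_K)$. As in \cite{BMRS}, a subgroup $H'$ of $G'$
\emph{levitates} (to $H$) if $H'=\cS(H)$ for some $H$, and \emph{levitates
smoothly} if $H$ can be taken smooth. Our criteria involve the abstract groups
\[
\Gamma:=\pi'(G(\ks))\subseteq G'(\Ks)\qquad\text{and}\qquad G'(\Ks)^+,
\]
where $\Ks=K\otimes_k\ks$ is the separable closure of $K$, and $G'(\Ks)^+$ is
the image of the $\Ks$-points of the simply connected cover of the derived group
$\D(G')$.

We begin with subgroups that map onto $G'$. An \emph{almost Levi subgroup} is a
smooth subgroup $H$ for which $H(\ovl k)\to G'(\ovl k)$ is bijective; it is a
\emph{Levi subgroup} if $H_K\to G'$ is an isomorphism. That (a) implies (b) and
(c) below is shown in \cite[Thm.~1.2, Prop.~3.3]{BMRS}. We prove that the
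hypothesis (a) is necessary for every $G$.

\begin{thm}\label{thm:levi}
Suppose $k=\ks$. The following are equivalent.
\begin{itemize}
\item[(a)] The root system of $G$ is reduced.
\item[(b)] Every almost Levi subgroup of $G$ is a Levi subgroup.
\item[(c)] The map $H_K\to G'$ is smooth for every smooth subgroup $H$ with
$\cS(H)=G'$.
\end{itemize}
\end{thm}

We come next to tori. When the root system of $G_{\ks}$ is reduced,
\cite[Thm.~1.3]{BMRS} says that all tori of $G'$ levitate to tori if and only if
$G$ is standard and each pseudo-simple component has minimal field of definition
$K$. Our criterion applies to all $G$. Fix a maximal torus of $G_{\ks}$, and let
$d_b$ be the dimension of the $b$-weight space in $\Lie(G_{\ks})$, so $d_b=0$ if
$b$ is not a weight.

\begin{thm}\label{thm:tori}
The following are equivalent.
\begin{itemize}
\item[(a)] Every torus of $G'$ levitates to a torus of $G$.
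\item[(b)] Every maximal torus of $G'$ levitates smoothly.
\item[(c)] $\Gamma$ contains $G'(\Ks)^+$.
\item[(d)] Every root $a$ of $G'_{\Ks}$ satisfies
$d_{a/2}=[k:k^p]\,([K:k]-d_a)$, where $\infty\cdot 0=0$.
\end{itemize}
There is a non-standard $k$-group with these properties if and only if $p=2$ and
$[k:k^2]<\infty$.
\end{thm}

\noindent The closest earlier results in the non-reduced case are a necessary
condition for $k=\ks$ in \cite[Lem.~4.7]{BMRS}, and the bijectivity of $i_G$ on
rational points for groups of type $BC_n$ when $[k:k^2]=2$ \cite[\S9.9]{CGP}.

The introduction of \cite{BMRS} asks whether $\cS$ is surjective. That paper
gives sufficient conditions for a subgroup to levitate, and examples of
subgroups that do not. For the exact answer we need a definition.

\begin{defn}
We call $G'$ \emph{mild} if $G'_{\Ks}\cong\SL_p^r\times\PGL_p^s\times G_1$, where
$r,s\geq0$ and the Dynkin diagram of $G_1$ has no subdiagram of type $A_{p-1}$.
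\end{defn}

\begin{thm}\label{thm:surj}
\begin{itemize}
\item[(i)] Every subgroup of $G'$ levitates if and only if $G$ is reductive or
commutative.
\item[(ii)] Suppose $k=\ks$. Every smooth subgroup of $G'$ levitates smoothly if
and only if either $\Gamma=G'(K)$, or $G'$ is mild and
$\Gamma\supseteq\D(G')(K)$.
\item[(iii)] Suppose $k=\ks$. Every smooth subgroup of $G'$ levitates if and
only if either $i_G$ is surjective, or $G'$ is mild and
$i_G(G)\supseteq R(\D(G'))$.
\end{itemize}
\end{thm}

\noindent For example, let $k=\ks\neq K$ and $n\geq2$. All smooth subgroups
levitate for $G=R(\SL_n)\times\Gm$ exactly when $n\leq p$, and for
$G=\Gm\cdot R(\SL_n)\subseteq R(\GL_n)$ exactly when $n<p$. For general $k$, the
conditions of (ii) and (iii) for $G_{\ks}$ remain sufficient; we do not claim
that they are necessary.

Our last two results concern maximal smooth subgroups. Let $H$ be one, with
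$\cS(H)\neq G'$. By \cite[Thm.~1.5]{BMRS}, $\cS(H)$ is maximal if $G=R(G')$ or
if $H$ is normalised by a maximal torus, and \cite[Question~5.4]{BMRS} asks
whether this is always so. It is not, but a substitute holds. We write $M^{\sm}$
for the largest smooth subgroup of a group $M$, and put
$\cL(M'):=i_G^{-1}(R(M'))^{\sm}$ for $M'\subseteq G'$.

\begin{thm}\label{thm:question}
\begin{itemize}
\item[(i)] Let $K/k$ be any non-trivial finite purely inseparable extension and
let $m\geq3$. The standard absolutely pseudo-simple group $G=\D(R(\PGL_{mp}))$
has a maximal smooth subgroup $H$ such that $\cS(H)$ is neither $G'$ nor a
maximal smooth subgroup of $G'$.
\item[(ii)] Let $G$ satisfy the conditions of Theorem~\ref{thm:tori}, and let
$H$ be a maximal smooth subgroup with $H':=\cS(H)\neq G'$. Then
$N:=N_{G'}(H')^{\sm}$ is a maximal smooth subgroup of $G'$, and it contains
every proper smooth overgroup of $H'$. Moreover $H=\cL(N)$, and $N/H'$ is
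commutative and unipotent.
\end{itemize}
\end{thm}

For $p\geq5$ we can locate the failure precisely. Two families of subgroups
appear. Let $k=\ks$, let $G$ be pseudo-simple, let $\phi\colon G'\to G'_{\ad}$ be
the adjoint quotient, and put $j:=R(\phi)\circ i_G$. If $k\subseteq F\subset K$
with $[K:F]=p$, and $G_0$ is an $F$-descent of $G'_{\ad}$, then we call
$j^{-1}(R_{F/k}(G_0))^{\sm}$ a \emph{subfield subgroup} of $G$. If
$G'_{\ad}=\PGL_{mp}$ and $L\subset M_{mp}(K)$ is a field extension of $K$ of
degree $p$, then we put
\[
P_L:=R_{L/K}(\GL_m)/\Gm\subset\PGL_{mp},\qquad M_L:=\phi^{-1}(P_L)^{\sm}.
\]

\begin{thm}\label{thm:max}
Suppose $k=\ks$ and $p\geq5$, and let $G$ be pseudo-simple and not reductive.
\begin{itemize}
\item[(i)] The maximal smooth subgroups $H$ with $\cS(H)=G'$ are precisely the
subfield subgroups.
\item[(ii)] Let $M'$ be a maximal smooth subgroup of $G'$. Then $M'$ levitates
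smoothly, except possibly when $G'$ has type $A_{mp-1}$ and smooth centre and
$M'=M_L$ for some $L$. If $M'$ levitates smoothly, then $\cL(M')$ is a maximal
smooth subgroup of $G$ or lies in a subfield subgroup, and the latter does not
happen if $M'$ contains a non-trivial torus.
\item[(iii)] Every maximal smooth subgroup $H$ with $\cS(H)\neq G'$ equals
$\cL(M')$ for a unique maximal smooth subgroup $M'$ of $G'$.
\item[(iv)] If $\cS(H)\neq M'$ in \textup{(iii)}, then $G'$ has type $A_{mp-1}$
and smooth centre, and $M'=M_L$ for some $L$. For such $G'$, this does occur
whenever $m\geq3$, and does not occur if $m\leq2$ and $\ker i_G=1$.
\end{itemize}
\end{thm}

After some preliminaries in Section~\ref{sec:prelim}, we prove
Theorem~\ref{thm:levi} in Section~\ref{sec:levi}, Theorems~\ref{thm:tori}
and~\ref{thm:surj} in Section~\ref{sec:lev}, and Theorems~\ref{thm:question}
and~\ref{thm:max} in Section~\ref{sec:max}.

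\section{Preliminaries}\label{sec:prelim}

Fix $e\geq1$ with $K^{p^e}\subseteq k^p$. Let $\rho\colon G(\ks)\to G'(\Ks)$ be
the map induced by $\pi'$, so $\Gamma$ is its image. The kernel of $\rho$ is
finite \cite[Lem.~1.2.1]{CGP}, hence central. The formation of $K$, $G'$, $\cS$
and $\cL$ commutes with extension of scalars to $\ks$.

\subsection{Weil restriction and largest levitations}

For a reductive $K$-group $M$, the group $R(M)$ is pseudo-reductive, and the
counit $q\colon R(M)_K\to M$ is its maximal reductive quotient
\cite[1.1.10, 1.6.2]{CGP}. We have $\pi'=q\circ(i_G)_K$. By adjunction,
$\cS(H)\subseteq M'$ if and only if $i_G(H)\subseteq R(M')$; compare
\cite[Prop.~4.1]{BMRS}. In particular $\cL(M')(\ks)=\rho^{-1}(M'(\Ks))$. A smooth
group has dense $\ks$-points, so for smooth $M'\subseteq G'$,
\begin{equation}\label{eq:dense}
M'\text{ levitates smoothly}\iff\cS(\cL(M'))=M'
\iff\Gamma\cap M'(\Ks)\text{ is dense in }M'_{\Ks}.
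\end{equation}

\begin{lem}\label{lem:bar}
Let $M$ be a reductive $K$-group and $J$ a smooth connected subgroup of $R(M)$
with $q(J_K)=M$. Then $J$ is pseudo-reductive. In particular $\ovl G:=i_G(G)$ is
pseudo-reductive. It has the same $K$ and $G'$ as $G$, and a subgroup of $G'$
levitates in $G$ if and only if it levitates in $\ovl G$.
\end{lem}

\begin{proof}
A smooth connected unipotent normal subgroup $U$ of $J$ has $q(U_K)=1$, so
$U\subseteq R(1)=1$. The kernel of $\ovl G_K\to G'$ is the image of $\ker\pi'$,
so it is smooth, connected and unipotent. If it descends to a subfield of $K$
containing $k$ then so does its preimage $\ker\pi'$. For the last assertion,
take images and preimages under $i_G$.
\end{proof}

We use three facts about standard groups. If $p\geq5$ then every
pseudo-reductive group is standard \cite[5.1.1]{CGP}. If $G$ is standard and
absolutely pseudo-simple, then $\ker i_G$ is central and $i_G(G)=\D(R(G'))$
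\cite[5.3.8]{CGP}. If $M$ is an absolutely simple $K$-group with simply
connected cover $\widetilde M$, then $\D(R(M))$ is the image of
$R(\widetilde M)$; it is standard and absolutely pseudo-simple, with minimal
field of definition $K$ and reductive quotient $M$ \cite[1.3.4, \S5.3]{CGP}.

\subsection{Root groups}\label{sec:roots}

In this subsection $k=\ks$. We recall some structure theory from
\cite[\S\S2.3, 3.3, 3.4]{CGP}. Let $T$ be a maximal torus of $G$ and
$T':=\cS(T)$. Then $T$ lies in a Levi subgroup of $G$, so $\Gamma$ contains
representatives for the Weyl group of $G'$. The root system $\Phi'$ of $G'$ is
the set of non-multipliable roots in the root system $\Phi$ of $G$. If
$a,a/2\in\Phi$, then $p=2$ and $a$ is a long root of a simple factor $\Sp_{2n}$
of $G'$.

For $a\in\Phi'$ let $U_{(a)}$ be the root group $U_{a/2}$ if $a/2\in\Phi$, and
$U_a$ otherwise. It maps onto the root group $x_a(\Ga)$ of $G'$. The groups $U_a$
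and $U_{a/2}/U_a$ are vector groups, on which $T$ acts by scalars through $a$
and $a/2$ respectively. Fix a positive system and an ordering of the roots.
Multiplication identifies
\[
\prod_{a<0}U_{(a)}\times\prod_{a>0}U_{(a)}\times Z_G(T)
\]
with an open subscheme $\Omega$ of $G$. Let $\Omega'$ be the corresponding open
cell of $G'$, and let $t_a\colon\Omega'\to\mathbb A^1$ be the coordinate on the
factor $x_a(\Ga)$. The Bruhat decompositions of $G(k)$ and $G'(K)$ show that
$\rho^{-1}(\Omega'(K))=\Omega(k)$. As $\ker\rho$ is central, $\rho$ is injective
on $U_{(a)}(k)$. Define $V_a\subseteq K$ by $\rho(U_{(a)}(k))=x_a(V_a)$.

\begin{lem}\label{lem:V}
Let $a\in\Phi'$.
\begin{itemize}
\item[(i)] If $g\in\Gamma T'(K)\cap\Omega'(K)$ then $t_a(g)\in V_a$.
\item[(ii)] $V_a$ is a $k^p$-subspace of $K$, and $V_a=K$ if and only if
$d_{a/2}=[k:k^p]([K:k]-d_a)$.
\end{itemize}
\end{lem}

\begin{proof}
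Part (i) holds because $t_a$ is invariant under right translation by $T'$ and
$\rho^{-1}(\Omega'(K))=\Omega(k)$.

For (ii), note that $i_G$ restricts to a $T$-equivariant homomorphism
$U_{(a)}\to R(\Ga)$, where $T$ acts on the target through $a$. It is therefore
linear on $U_a$, and the image $W_a$ of $U_a(k)$ is a $k$-subspace of $K$ of
dimension $d_a$. This settles the case $a/2\notin\Phi$. Otherwise $p=2$, and the
induced injection $f\colon(U_{a/2}/U_a)(k)\to K/W_a$ is additive and satisfies
$f(sv)=s^2f(v)$ for $s\in k$. So $V_a/W_a$ is a $k^2$-subspace of dimension
$d_{a/2}$ in a space of $k^2$-dimension $[k:k^2]([K:k]-d_a)$.
\end{proof}

The group $G'(K)^+$ is generated by the $x_a(K)$, it is normal in $G'(K)$, and
$G'(K)=G'(K)^+T'(K)$. Since $T'(K)^{p^e}\subseteq\rho(T(k))$, we obtain the
following.

\begin{lem}\label{lem:normal}
If $\Gamma\supseteq G'(K)^+$, then $\Gamma$ is normal in $G'(K)$ and
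$G'(K)/\Gamma$ is an abelian group killed by $p^e$. Hence $\Gamma$ contains all
elements of finite order prime to $p$, and meets every torus of $G'$ in a dense
subgroup. \qed
\end{lem}

\section{Almost Levi subgroups}\label{sec:levi}

For the groups of type $BC_n$ constructed in \cite{BRSS}, a copy of $\SO_{2n+1}$
mapping onto $\Sp_{2n}$ can be seen from the construction. We use the same
isogeny for an arbitrary $G$, and we borrow from \cite{BRSS} the idea of
controlling a Zariski closure through the open cell.

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
That (a) implies (b) is \cite[Prop.~3.3]{BMRS}. A smooth subgroup mapping onto
$G'$ contains an almost Levi subgroup \cite[Thm.~1.2(i)]{BMRS}. Under (b) it
therefore maps onto $G'$ with surjective differential, which gives (c).

Now suppose that $c$ and $b=2c$ are roots of $G$, so $p=2$. We show that (c)
fails. Choose a base of $\Phi'$ containing $b$. The halves of the positive long
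roots of the factor $\Sp_{2n}$ containing $b$ are characters of $T'$, and are
dual to the corresponding coroots. So this factor splits off the root datum, and
$G'=\Sp_{2n}\times G''$ for some $G''$.

Pin $G'$ by means of a Levi subgroup containing $T$, so that $1\in V_{\pm a}$ for
all simple $a$. Choose $u\in U_c(k)\setminus U_b(k)$ and write $\rho(u)=x_b(v)$.
The torus $T$ acts on $U_c$ through $T/\ker c=\Gm$ with positive weights, so the
orbit map of $u$ extends to a morphism $f\colon\mathbb A^1\to U_c$. We have
$\rho(f(s))=x_b(s^2v)$, so $f$ is a homomorphism by the injectivity of $\rho$ on
$U_c(k)$. Its composite with $U_c\to U_c/U_b$ is a non-zero linear map. Hence the
image $A$ of $f$ is a copy of $\Ga$, and $T$ acts on $\Lie(A)$ with weight $c$.

In the subgroup $\SL_2$ of $G'$ belonging to $b$ we have
\[
\begin{pmatrix}1&v\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\v^{-1}&1\end{pmatrix}\begin{pmatrix}1&v\\0&1\end{pmatrix}
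\begin{pmatrix}v&0\\0&v^{-1}\end{pmatrix}.
\]
The left side lies in $\Gamma$, so $v^{-1}\in V_{-b}$ by Lemma~\ref{lem:V}(i).
Replace $x_{\pm b}(t)$ by $x_{\pm b}(v^{\pm1}t)$. For this new pinning we still
have $1\in V_{\pm a}$ for all simple $a$, and now $\rho(A(k))=x_b(k^2)$.

The pinning gives a $k$-structure on $\Sp_{2n}$. Let
$\psi\colon\SO_{2n+1}\to\Sp_{2n}$ be the $k$-isogeny which is an isomorphism on
maximal tori and on long root groups, and is $t\mapsto t^2$ on short root groups.
Put $\Lambda:=\psi(\SO_{2n+1}(k))\times G''(K)$, and let $H$ be the Zariski
closure of $\rho^{-1}(\Lambda)$, a smooth subgroup of $G$. The group
$\Lambda\cap\Gamma$ contains $\rho(T(k))$, and contains $x_{\pm a}(k^2)$ for all
simple $a$. So $T\subseteq H$ and $\cS(H)=G'$.

The preimage under $\psi$ of the open cell is the open cell, so $t_b$ takes
values in $k^2$ on $\Lambda\cap\Omega'(K)$. Therefore the projection
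$\Omega\to U_c$ sends $\rho^{-1}(\Lambda)\cap\Omega(k)$ into $A(k)$, and so sends
$H\cap\Omega$ into $A$. Its differential at $1$ is the identity on the
$b$-weight space. Since $b$ is not a weight of $\Lie(A)$, it is not a weight of
$\Lie(H)$. But it is a weight of $\Lie(G')$, so $H_K\to G'$ is not smooth.
\end{proof}

\section{Levitating subgroups}\label{sec:lev}

We treat tori first, then arbitrary subgroups, and then smooth subgroups.

\subsection{Levitating tori}

The hypothesis (b) of Theorem~\ref{thm:tori} concerns only tori defined over
$K$, whereas (c) concerns $\Ks$-points. The following lemma connects the two.

\begin{lem}\label{lem:span}
Let $f$ be a regular function on an open subscheme $O$ of $G'_{\Ks}$, with
$df\neq0$. Then the values of $f$ on $G'(K)\cap O(\Ks)$ span $\Ks$ over
$F:=(\Ks)^{p^e}$.
\end{lem}

\begin{proof}
The variety of maximal tori of $G'$ is $K$-rational, and $G'$ is birational to
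the generic torus over it \cite[XIV, \S6]{SGA3}. Every torus is the quotient of
a quasi-trivial, hence rational, torus by a subtorus. So there is a smooth
$K$-morphism $\varphi$ from a dense open subscheme of some $\mathbb A^r$ to $G'$.
Write $f\circ\varphi=P/Q^{p^e}$, where $P,Q$ are polynomials over $\Ks$ and the
composite is defined wherever $Q\neq0$. Then $dP\neq0$.

Let $\lambda\colon\Ks\to F$ be an $F$-linear form that kills the values in
question. Then $\lambda(P(x))=0$ for all $x\in\mathbb A^r(K)$ with $Q(x)\neq0$.
As $K$ is infinite, we can choose such an $x$ and an index $i$ with
$\partial_iP(x)\neq0$. Let $\mathbf e_i$ be the $i$th basis vector, and let
$y\in K$. The function $s\mapsto\lambda(P(x+sy\mathbf e_i))$ on $F$ is a
polynomial that vanishes for all but finitely many $s\in K^{p^e}$. So its linear
coefficient $\lambda(y\,\partial_iP(x))$ is zero. Now $FK=\Ks$, since $\Ks$ is
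both separable and purely inseparable over $FK$. Hence $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Choose a maximal torus $T$ of $G$, and use the notation of
Section~\ref{sec:roots} for $(G_{\ks},T_{\ks})$. Clearly (a) implies (b).

(b)$\implies$(d). Let $g\in G'(K)$. A maximal torus $T_1$ of a smooth levitation
of $gT'g^{-1}$ maps onto $gT'g^{-1}$ \cite[11.14]{Bo}, so it is maximal in $G$.
Thus $(T_1)_{\ks}=xT_{\ks}x^{-1}$ for some $x\in G(\ks)$, and $\rho(x)^{-1}g$
normalises $T'_{\Ks}$. As $\Gamma$ contains representatives for the Weyl group,
$g\in\Gamma T'(\Ks)$. By Lemma~\ref{lem:V}(i), the values of $t_a$ on
$G'(K)\cap\Omega'(\Ks)$ lie in $V_a$. But $V_a$ is a vector space over
$(\ks)^p\supseteq(\Ks)^{p^e}$, so $V_a=\Ks$ by Lemma~\ref{lem:span}. Since
$[\ks:(\ks)^p]=[k:k^p]$, Lemma~\ref{lem:V}(ii) gives (d).

(d)$\implies$(c). By Lemma~\ref{lem:V}(ii), $\Gamma$ contains every $x_a(\Ks)$.

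(c)$\implies$(a). A torus $S'$ of $G'$ levitates smoothly by
Lemma~\ref{lem:normal} and \eqref{eq:dense}, and any maximal torus of $\cL(S')$
maps onto $S'$.

It remains to prove the final assertion. If $p\neq2$ or $[k:k^2]=\infty$, then
(d) forces $d_{a/2}=0$ for all $a$, so the root system is reduced. Then $G_{\ks}$
is standard by \cite[Thm.~1.3]{BMRS}, and so is $G$ by \cite[5.2.3]{CGP}.
Example~\ref{ex:BC} deals with the remaining fields.
\end{proof}

\begin{example}\label{ex:BC}
Let $p=2$ and $[k:k^2]<\infty$. Put $K=k^{1/2}$, and write $K=V'\oplus V^{(2)}$
with both summands non-zero $k$-subspaces. These data define an absolutely
pseudo-simple group of type $BC_1$ with minimal field of definition $K$; see
\cite[\S9.8]{CGP} or \cite[\S3]{BRSS}. Its root groups have $d_a=\dim_kV'$ and
$d_{a/2}=[K:k]\dim_kV^{(2)}$. As $[K:k]=[k:k^2]$, condition (d) holds. The root
system is non-reduced, so the group is not standard.
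\end{example}

\subsection{Levitating arbitrary subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:surj}(i)]
If $G$ is reductive then $\cS$ is the identity. If $G$ is commutative with
maximal torus $T$, then $T_K\to G'$ is an isomorphism. Subgroups of a torus
correspond to Galois-stable subgroups of its character group, so every subgroup
of $T_K$ descends to $k$.

Suppose that $G$ is neither reductive nor commutative. Then $K\neq k$, so
$E:=kK^p$ is a proper subfield of $K$. Also $G'$ is not a torus, because solvable
pseudo-reductive groups are commutative \cite[1.2.3]{CGP}. Base change of $\pi'$
along the map $K\to E$, $x\mapsto x^p$, gives a homomorphism $(G^{(p)})_E\to G_0$,
where $G_0$ is an $E$-descent of $G'^{(p)}$. Composing with the relative
Frobenius of $G_E$, we obtain $\psi\colon G_E\to G_0$ with
$\psi_K=\mathrm{Fr}\circ\pi'$, where $\mathrm{Fr}\colon G'\to G'^{(p)}$ is the
relative Frobenius. Hence for every subgroup $H$ of $G$, the group
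$\mathrm{Fr}(\cS(H))=\psi(H_E)_K$ descends to a subgroup of $G_0$.

The variety of maximal tori of $G_0$ is $E$-rational of positive dimension, so it
has a $K$-point that is not an $E$-point. Let $S$ be the corresponding torus of
$G'^{(p)}$. Then $\mathrm{Fr}^{-1}(S)$ has image $S$, so it does not levitate.
\end{proof}

\subsection{Levitating smooth subgroups}

In this subsection $k=\ks$. The elements constructed in the next lemma are
modelled on the anisotropic unipotent elements studied by Tits \cite{Ti} and
Gille \cite{Gi}.

\begin{lem}\label{lem:wild}
Suppose $G'$ is not mild. Then $G'(K)$ is generated by $G'(K)^+$ together with
elements $g$ having the following property: $g$ centralises a torus $S$ such that
\[
g^p\in S(K)\subseteq G'(K)^+\,T'(K)^p.
\]
\end{lem}

\begin{proof}
Let $Y$ be the cocharacter lattice of $T'$. For a set $I$ of simple roots of type
$A_{p-1}$, let $\pr_I$ be the projection of $Y\otimes\mathbb Q$ onto the span of
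$I^\vee$ along the annihilator of $I$. We claim that $\pr_I(Y)\not\subseteq Y$
for some $I$.

Suppose not. If a simple root $b\notin I$ is joined to the $i$th node of $I$ by
an edge of multiplicity $\mu$, then the inverse Cartan matrix of $A_{p-1}$ gives
$\langle b,\pr_I(b^\vee)\rangle=\mu\,i(p-i)/p$. This is an integer, so $p$ divides
$\mu$. The diagram $G_2$ has no subdiagram $A_2$, so $p=2$. Then every node is a
subdiagram $A_{p-1}$, so every edge is double, and the component containing $b$
is $B_2$. Label its nodes $a_1,a_2$ with $\langle a_1,a_2^\vee\rangle=-1$ and
$\langle a_2,a_1^\vee\rangle=-2$. Then $Y$ contains
$\pr_{\{a_2\}}\pr_{\{a_1\}}(a_2^\vee)=a_2^\vee/2$, whose pairing with $a_1$ is
not an integer. This is impossible, so every $I$ is a connected component of the
diagram. The $\pr_I$ then split these components off the root datum as direct
summands, and $G'$ is mild. This proves the claim.

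Fix such an $I$. The elements $y\in Y$ with $\pr_I(y)\notin Y$ form the
complement of a proper subgroup, so they generate $Y$. Take one of them, and take
$t\in K^\times$. Let $\sigma\in G'(K)^+$ be the image of the cyclic permutation
matrix under the homomorphism $\SL_p\to G'$ defined by $I$, and let $w$ be its
class in the Weyl group. Put
\[
z:=y+wy+\dots+w^{p-1}y=p\,(y-\pr_I(y)),\qquad S:=z(\Gm),\qquad g:=y(t)\sigma.
\]
Then $g$ centralises $S$, and $g^p=z(t)$. As $z\notin pY$, the map
$z\colon\Gm\to S$ is \'etale, so $S(K)=z(K^\times)$. As $z-py$ lies in the coroot
lattice, $S(K)\subseteq G'(K)^+T'(K)^p$. Finally, the elements $y(t)$ generate
$T'(K)$.
\end{proof}

\begin{lem}\label{lem:mild}
Suppose $G'$ is mild.
\begin{itemize}
\item[(i)] $\D(G')(K)$ is generated by $G'(K)^+$ and elements of order $p$.
\item[(ii)] If $S$ is a torus of $G'$ and $M=Z_{G'}(S)$, then $S\cap\D(M)$ is
\'etale.
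\end{itemize}
\end{lem}

\begin{proof}
A connected Dynkin diagram whose index of connection is divisible by $p$ has a
subdiagram $A_{p-1}$. So a semisimple group with no such subdiagram has centre
and fundamental group of order prime to $p$. In (i), this reduces us to
$G'=\PGL_p$. There the companion matrix of $X^p-t$ has determinant $t$, and its
class has order $p$, which suffices.

In (ii), $M$ is the product of its intersections with the direct factors of $G'$.
The torus $S$ projects trivially to each factor $\SL_p$ or $\PGL_p$ that lies in
$M$. The product $M_1$ of the other intersections has no subdiagram $A_{p-1}$,
and $S\cap\D(M)$ lies in the centre of $\D(M_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surj}(ii) and (iii)]
We first prove sufficiency in (ii). If $\Gamma=G'(K)$ then \eqref{eq:dense}
applies at once. So let $G'$ be mild and $\Gamma\supseteq\D(G')(K)$. Let $M'$ be
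smooth, let $M''$ be the closure of $\Gamma\cap M'(K)$, and let $g\in M'(K)$. We
must show that $g\in M''(K)$. Let $S$ be the maximal torus of the closure of
$\langle g\rangle$, and put $M:=Z_{G'}(S)$. The image of $g$ in $M/S$ has finite
order. By Lemma~\ref{lem:normal}, $M''$ contains $S$ and $g^{p^e}$. So we may
replace $g$ by a power with exponent prime to $p$, and assume that its image in
$M/S$ has $p$-power order. This image then lies in $\D(M/S)$, because a torus has
no points of order $p$. By Lemma~\ref{lem:mild}(ii) the isogeny
$\D(M)\to\D(M/S)$ is \'etale, hence surjective on $K$-points. So $g=\gamma s$ with
$\gamma\in\D(M)(K)\subseteq\Gamma$ and $s\in S(K)$. Both factors lie in $M''(K)$,
as required. Sufficiency in (iii) follows by applying this to $\ovl G$, using
Lemma~\ref{lem:bar}.

For necessity in (ii), Theorem~\ref{thm:tori} gives $\Gamma\supseteq G'(K)^+$.
Put $Q:=G'(K)/\Gamma$, an abelian group killed by $p^e$. By \eqref{eq:dense},
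$\Gamma$ contains all elements of finite order. If $G'$ is mild, we conclude by
Lemma~\ref{lem:mild}(i). Otherwise take $g$ and $S$ as in Lemma~\ref{lem:wild}.
The smooth group $S\langle g\rangle$ has $gS$ as a connected component, so
$\Gamma$ meets $gS(K)$. Hence the class of $g$ in $Q$ is a $p$th power. These
classes generate $Q$, so $Q=Q^p$, and therefore $Q=1$.

For necessity in (iii), we may assume $G=\ovl G$. Let $S'$ be a torus of $G'$.
The $p^e$th power map sends $R(S')$ into its maximal torus $S_0$, and
$(S_0)_K\to S'$ is an isomorphism. So every levitation of $S'$ contains $S_0$,
and $S'$ levitates smoothly. By Theorem~\ref{thm:tori} and
Lemma~\ref{lem:normal}, $G$ is normal in $R(G')$, and now $Q:=R(G')/G$ is a
smooth commutative $k$-group killed by $p^e$. Let $\theta\colon R(G')\to Q$ be
the quotient map.

Suppose $g\in G'(K)$ centralises a torus $S$, and $g^p\in S(K)$. The group
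$R(S\langle g\rangle)$ is the union of the cosets $g^iR(S)$. A levitation of
$S\langle g\rangle$ must meet $gR(S)$, so $\theta(g)$ lies in $\theta(R(S))$.
Taking $S=1$ shows that $G(k)$ contains all elements of order $p$. If $G'$ is
mild, Lemma~\ref{lem:mild}(i) and density give $R(\D(G'))\subseteq G$. Otherwise
let $Q^p$ be the image of the $p$th power map of $Q$, and take $g$ and $S$ as in
Lemma~\ref{lem:wild}. By density $\theta(R(S))\subseteq Q^p$. So $\theta$ sends
the dense subgroup $G'(K)$ into $Q^p$. Again $Q=Q^p$, and so $Q=1$.
\end{proof}

\section{Maximal subgroups}\label{sec:max}

\subsection{The normaliser of the image}

\begin{proof}[Proof of Theorem~\ref{thm:question}(ii)]
Let $M'$ be a proper smooth subgroup of $G'$ containing $H'$. Then $\cL(M')$ is
proper and contains $H$, so $\cL(M')=H$. Thus $H'_{\Ks}$ is the closure of
$\Gamma\cap M'(\Ks)$. By Lemma~\ref{lem:normal}, $H'$ is normal in $M'$, and
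$M'/H'$ is commutative and killed by $p^e$. In particular $M'\subseteq N$.

All the assertions follow once we know that $N\neq G'$. Suppose that $H'$ is
normal in $G'$. Then $H=\cL(H')$ is normal in $G$. The group $(G/H)_K$ maps onto
the non-trivial reductive group $G'/H'$, so $G/H$ contains a non-trivial torus.
For a prime $\ell\neq p$, the $\ell$-torsion of this torus is a non-trivial
proper smooth subgroup of $G/H$. This contradicts the maximality of $H$.
\end{proof}

For the rest of this section, except in the proof of
Theorem~\ref{thm:question}(i), we assume that $k=\ks$ and that $G$ is standard
and pseudo-simple. By \cite[Thm.~1.3]{BMRS}, $G$ satisfies the conditions of
Theorem~\ref{thm:tori}. We have $j(G)=\D(R(G'_{\ad}))$. Since $G$ is perfect and
$j$ is a composite of two maps with central kernel,
\begin{equation}\label{eq:onto}
\text{a smooth subgroup $H$ of $G$ with $j(H)=j(G)$ equals $G$.}
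\end{equation}

\subsection{Field extension subgroups}

Let $G'_{\ad}=\PGL_n$ with $n=mp$, and let $L\subset M_n(K)$ be a field extension
of $K$ of degree $p$. Its centraliser in $\GL_n(K)$ is $\GL_m(L)$, and
$\det g=(\det_Lg)^p$ for $g\in\GL_m(L)$. Let $P_L^1$ be the image of
$R_{L/K}(\SL_m)$ in $P_L$. It has codimension $p-1$, and it contains the class of
every $g\in\GL_m(L)$ with $\det_Lg\in K$. Put $H_L:=\cL(M_L)$ and $E:=kK^p$.

Part (i) of the next result is close to Li's description \cite{Li} of the
overgroups of $\SL_m(L)$ in the abstract group $\GL_n(K)$. In our setting there
is a short direct proof.

\begin{prop}\label{prop:HL}
\begin{itemize}
\item[(i)] If $m\geq3$ then $H_L$ is a maximal smooth subgroup of $G$.
\item[(ii)] If $L^p\not\subseteq E$ then $\phi(\cS(H_L))\subseteq P_L^1$. If in
addition $G'$ has smooth centre, then $\cS(H_L)\subsetneq M_L\subsetneq G'$.
\end{itemize}
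\end{prop}

\begin{proof}
(i). The group $H_L$ is proper because $P_L$ is. Let $H$ be a smooth overgroup of
$H_L$, and let $J$ be the identity component of the largest smooth subgroup in
the preimage of $j(H)$ in $R(\SL_n)$. As $\Gamma\supseteq G'(K)^+$, the group $J$
contains $R_{L/k}(\SL_m)$, and hence the diagonal $k$-torus $D$ of $\SL_m$.

Identify $M_n(K)$ with $M_m(\End_K(L))$. The root groups of $R(\SL_n)$ relative
to $D$ are the groups $U_{rs}$ of block elementary matrices. By
\cite[2.1.8, \S2.3]{CGP}, the groups $J\cap U_{rs}$ are smooth and connected, and
together with $Z_J(D)$, which normalises each of them, they generate $J$. Let
$B_{rs}\subseteq\End_K(L)$ be the additive group of $k$-points of $J\cap U_{rs}$.
It contains $L$. Taking commutators gives $B_{rs}B_{st}\subseteq B_{rt}$ for
distinct $r,s,t$. As $m\geq3$, it follows that all the $B_{rs}$ equal a single
ring $B$. Now $L$ is a simple faithful $B$-module, whose endomorphism ring is a
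field between $K$ and $L$. By the density theorem, $B=\End_K(L)$ or $B=L$.

In the first case $J=R(\SL_n)$, so $H=G$ by \eqref{eq:onto}. In the second case
the groups $J\cap U_{rs}$ generate $R_{L/k}(\SL_m)$, which is therefore normal in
$J$. So $J(k)$ normalises the centraliser $L$ of $\SL_m(L)$ in $M_n(K)$. As $L/K$
is purely inseparable, $J(k)$ centralises $L$, and so $L$ is the centraliser of
$J(k)$. The group $j(H(k))$ normalises $J$, so it too normalises, and hence
centralises, $L$. Thus $j(H(k))\subseteq P_L(K)$ and $H=H_L$.

(ii). The $p$th power map sends $R(\Gm)$ into $R_{E/k}(\Gm)$. So the determinant
induces a homomorphism $R(\PGL_n)\to R(\Gm)/R_{E/k}(\Gm)$, which must kill the
perfect group $j(G)$. Hence if the class of $g\in\GL_m(L)$ lies in $j(G(k))$,
then $(\det_Lg)^p\in L^p\cap E$. As $[L^p:K^p]=p$ and $L^p\not\subseteq E$, we
have $L^p\cap E=K^p$. So $\det_Lg\in K$, which proves the first claim. If $G'$
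has smooth centre then $\phi$ is \'etale, so $\phi(M_L)=P_L\neq P_L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:question}(i)]
Here $k$ is any imperfect field, and $G'=\PGL_{mp}$. Choose
$t\in K\setminus kK^p$, put $L:=K(t^{1/p})$, and let $H:=\cL(P_L)$. The element
$t$ does not lie in $\ks(\Ks)^p=\ks\otimes_kkK^p$. So Proposition~\ref{prop:HL}
applies over $\ks$. It shows that $H_{\ks}$, and hence $H$, is a maximal smooth
subgroup, and that $\cS(H)\subsetneq P_L\subsetneq G'$.
\end{proof}

\subsection{Subgroups of \texorpdfstring{$\PGL_n$}{PGL(n)}}

Let $\PSL_n(K)$ be the image of $\SL_n(K)$ in $\PGL_n(K)$. Call a smooth subgroup
$P$ of $\PGL_n$ \emph{unimodular} if $P(K)\cap\PSL_n(K)$ is dense in $P$. The
proof of the next lemma follows the pattern of Aschbacher's theorem \cite{As}.

\begin{lem}\label{lem:PGL}
Every proper smooth subgroup $P$ of $\PGL_n$ lies in a proper unimodular
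subgroup, or in some $P_L$.
\end{lem}

\begin{proof}
The quotient $\PGL_n(K)/\PSL_n(K)\cong K^\times/(K^\times)^n$ is a $p$-group. So
tori are unimodular, and so are groups generated by tori. Also $\Fb\subseteq K$,
and any matrix with determinant in $\Fb^\times$ has its class in $\PSL_n(K)$. Let
$V$ be the natural module. It follows that the stabiliser of a subspace of $V$,
the stabiliser of a decomposition of $V$ into summands of equal dimension, and
the group $\PGL(V_1)\times\PGL(V_2)$ for $V=V_1\otimes V_2$, are unimodular.
Assume that $P$ lies in no proper subgroup of these kinds, and in no $P_L$. We
show that $P$ itself is unimodular.

Let $X$ be the preimage of $P(K)$ in $\GL(V)$, and let $Y$ be a normal subgroup
of $X$. By Clifford's theorem $V$ is an isotypic semisimple $Y$-module, so the
span $K[Y]$ is a simple algebra. Its centre is purely inseparable over $K$, hence
centralised by $X$. As $P$ lies in no $P_L$, this centre is $K$. The Brauer group
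of $K$ is trivial, so $K[Y]=\End(V_1)\otimes1$ for some decomposition
$V=V_1\otimes V_2$, and $X\subseteq\GL(V_1)\otimes\GL(V_2)$ by the
Skolem--Noether theorem. We conclude that
\begin{equation}\label{eq:dich}
\text{either $Y$ consists of scalars, or $K[Y]=\End(V)$.}
\end{equation}

Suppose first that $P$ is finite, and take $Y=X\cap\SL(V)$, a finite group. If
$Y$ consists of scalars then $P(K)$ is an abelian $p$-group. Commutators in $X$
are then scalars of $p$-power order, so $X$ is abelian. By \eqref{eq:dich} it
consists of scalars, contrary to irreducibility. So $Y$ is absolutely
irreducible, and in a suitable basis $\Fb[Y]=M_n(\Fb)$. As $X$ normalises this
algebra, $X\subseteq K^\times\GL_n(\Fb)$, and $P$ is unimodular.

Now suppose $P^\circ\neq1$, and let $\widehat P$ be the preimage of $P^\circ$ in
$\GL(V)$. By \eqref{eq:dich}, $\widehat P$ is absolutely irreducible. So it is
reductive with scheme-theoretic centre $\Gm$, and $P^\circ$ is semisimple of
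adjoint type. In particular $P^\circ$ is unimodular, and $P^\circ(K)$ is
transitive on the pinnings of $P^\circ$. Each component of $P$ therefore has a
$K$-point that fixes a given pinning, and such a point has finite order. A lift
$g\in X$ of it normalises a Borel subgroup of $\widehat P$, so it stabilises the
highest weight line in $V$. Scale $g$ to act trivially on this line. Then $g$ has
finite order, so $\det g\in\Fb^\times$. Thus every component of $P$ meets
$\PSL_n(K)$, and $P$ is unimodular.
\end{proof}

\subsection{The classification for \texorpdfstring{$p\geq5$}{p at least 5}}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
(i). For an intermediate field $F$ of $K/k$ and an $F$-descent $G_0$ of
$G'_{\ad}$, write $J(G_0):=\D(R_{F/k}(G_0))$. Suppose $x\in G'_{\ad}(K)$
normalises $J(G_0)$. Then $x$ induces an $F$-automorphism of the maximal
reductive quotient $G_0$ of $J(G_0)_F$, whose base change to $K$ is conjugation
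by $x$. As $G_0$ is a closed subgroup of its automorphism scheme, we get
\begin{equation}\label{eq:norm}
x\in G_0(F).
\end{equation}

Let $H$ be a proper smooth subgroup with $\cS(H)=G'$, and put
$J:=\D(j(H^\circ))$. By Lemma~\ref{lem:bar}, $j(H^\circ)$ is pseudo-reductive, so
$J$ is perfect and pseudo-reductive. By \cite[Thm.~1.2(i), Prop.~3.3]{BMRS}, $J$
contains a Levi subgroup of $R(G'_{\ad})$. So $q\colon J_K\to G'_{\ad}$ has a
section, and is therefore the maximal reductive quotient of $J_K$. In particular
$J$ is pseudo-simple. Let $F\subseteq K$ be its minimal field of definition, and
$G_0$ its reductive quotient over $F$. Then $G_0$ is an $F$-descent of
$G'_{\ad}$, and the inclusion of $J$ in $R(G'_{\ad})$ factors through $i_J$. As
$p\geq5$, $J$ is standard, so $J=J(G_0)$. We have $F\neq K$ by \eqref{eq:onto},
and $j(H)\subseteq R_{F/k}(G_0)$ by \eqref{eq:norm}. Enlarging $F$ to a subfield
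of index $p$ shows that $H$ lies in a subfield subgroup.

Conversely, let $H$ be the subfield subgroup defined by $(F,G_0)$. As
$\Gamma\supseteq G'(K)^+$, the group $j(H(k))$ contains $G_0(F)^+$. So
$J(G_0)\subseteq j(H)\subseteq R_{F/k}(G_0)$. Hence $\cS(H)=G'$, the group $H$ is
proper, and $\D(j(H^\circ))=J(G_0)$. Suppose $H$ lies in the subfield subgroup
$H_1$ defined by $(F_1,G_1)$. Then $J(G_0)\subseteq J(G_1)$. These groups have the
same rank and roots, and both are generated by their root groups, all of which
have dimension $[K:k]/p$. So they are equal, and $H_1\subseteq H$ by
\eqref{eq:norm}. Thus $H$ is maximal.

(ii). If the fundamental group of $G'$ has order prime to $p$, then
$G'(K)=G'(K)^+=\Gamma$, and $M'$ levitates smoothly. Otherwise, as $p\geq5$, we
have $G'=\SL_n/\mu_d$ with $n=mp$. We apply Lemma~\ref{lem:PGL} to $\phi(M')$.

Suppose $\phi(M')$ lies in a proper unimodular subgroup $P$. By maximality,
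$M'=\phi^{-1}(P)^{\sm}$. The closure of $G'(K)^+\cap M'(K)$ maps onto $P$ and
contains all geometric points of $\ker\phi$, so it equals $M'$. Hence $M'$
levitates smoothly.

Suppose instead that $\phi(M')\subseteq P_L$, so $M'=M_L$. We must deal with the
case where the centre $\mu_{n/d}$ of $G'$ is not smooth, that is, $p$ divides
$n/d$. The group $G'$ is the kernel of $\det$ on $\GL_n/\mu_d$, and $\det$
restricts to $t\mapsto t^{n/d}$ on the centre $\Gm/\mu_d\cong\Gm$. So any
$g\in\GL_n(K)$ whose class lies in $\phi(G'(K))$ has $\det g\in K^p$. If also
$g\in\GL_m(L)$, then $\det_Lg\in K$. Thus $\phi(M')$ lies in the proper
unimodular subgroup $P_L^1$, and the previous paragraph applies.

Now let $M'$ levitate smoothly. Any smooth subgroup strictly containing $\cL(M')$
maps onto $G'$. So by the proof of (i), $\cL(M')$ is maximal or lies in a
subfield subgroup. Suppose the latter holds, for the pair $(F,G_0)$, and that
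$M'$ contains a non-trivial torus. Let $\widetilde G$ be the simply connected
cover of $G'$, and let $\widetilde M$ be the largest smooth subgroup in the
preimage of $M'$. It has the same rank as $M'$. As $\Gamma\supseteq G'(K)^+$, the
image of $\widetilde M(K)$ in $G'_{\ad}(K)$ lies in $G_0(F)$. So $R(\widetilde M)$
maps into $R_{F/k}(G_0)$. The image of $\Lie(\widetilde M)$ in $\Lie(G'_{\ad})$ is
then a $K$-subspace contained in the $F$-form $\Lie(G_0)$, so it is zero. Hence
$0\neq\Lie(\widetilde M)\subseteq\Lie(Z(\widetilde G))$. This forces
$\widetilde G=\SL_{mp}$, with $\widetilde M^\circ$ a torus of dimension $1$. Its
image in $G'$ is normalised by $M'$, so $M'$ is the normaliser of that image. But
then $M'$ has rank $mp-1>1$, a contradiction.

(iii). This follows from Theorem~\ref{thm:question}(ii).

(iv). If $\cS(H)\neq M'$ then $M'$ does not levitate smoothly, so the first
assertion follows from (ii). Let $G'$ have type $A_{mp-1}$ and smooth centre. As
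$K\neq k$, there is an $L$ with $L^p\not\subseteq E$. If $m\geq3$, then $H_L$ is
an example by Proposition~\ref{prop:HL}.

Finally let $m\leq2$ and $\ker i_G=1$, and suppose that $H=H_L$ is maximal with
$\cS(H)\neq M_L$. Assume first that $L^p\subseteq E$. Then every $g\in\GL_m(L)$
has $\det g\in E^\times$. As $n$ is $p$ or $2p$, the $n$th powers in
$(K\otimes_k\ovl k)^\times$ form the group $(E\otimes_k\ovl k)^\times$. So the
class of $g$ lies in the image $j(G)$ of $R(\SL_n)$. The kernel of $j$ is
\'etale, so this class lies in $j(G(k))$. Since $\Gamma$ contains the centre of
$G'(K)$, we get $M_L(K)\subseteq\Gamma$, contrary to $\cS(H)\neq M_L$.

Therefore $L^p\not\subseteq E$, and $\phi(\cS(H))\subseteq P_L^1$ by
Proposition~\ref{prop:HL}(ii). If $m=1$ then $P^1_L=1$; let $P$ be a Borel
subgroup of $\PGL_p$. If $m=2$, compose the determinant form on $L\oplus L$ with a
non-zero $K$-linear map $L\to K$. This gives a symplectic form preserved by
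$R_{L/K}(\SL_2)$; let $P$ be the image of its symplectic group in $\PGL_{2p}$. In
both cases $P$ is a proper smooth overgroup of $P_L^1$ with $\dim P>\dim P_L$.
Then $\phi^{-1}(P)$ is a proper smooth overgroup of $\cS(H)$ not contained in
$M_L$. This contradicts Theorem~\ref{thm:question}(ii).
\end{proof}

Theorems~\ref{thm:levi}, \ref{thm:tori}, \ref{thm:surj} and~\ref{thm:question}
hold in every characteristic, but we have not obtained the analogue of
Theorem~\ref{thm:max} for small $p$. There one meets non-standard groups, and
further types whose fundamental group has order divisible by $p$.

\begin{question}
Let $k=\ks$ and $p\in\{2,3\}$. Which pseudo-simple $k$-groups $G$ have a maximal
smooth subgroup whose image in $G'$ is proper and not maximal?
\end{question}

\end{document}
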